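\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\holo}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}

\title{A short proof of the effective uniform Artin-Rees lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short algebraic proof of Lundqvist's global uniform Artin-Rees lemma for sections of ample line bundles. It uses a Koszul complex, resolution of singularities and an induction on dimension, and no residue calculus. The same argument applies to singular varieties and gives degree bounds of the same form there.
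\end{abstract}

\section{Introduction}\label{Intro}

Let $J$ be an ideal in the local ring of a complex variety at a point. By Huneke's uniform Artin-Rees lemma, \cite{Huneke}, there is a single number $\mu$ such that
\begin{equation*}
I^{\mu+r}\cap J\subset I^rJ
\end{equation*}
for every ideal $I$ and every $r\geq0$. Sznajdman, \cite{Sznajdman}, found an analytic proof by residue calculus, and Lundqvist, \cite[Theorem~1.1]{Lundqvist}, extended that method to obtain the global statement below. The purpose of this paper is to give it a simpler proof.

We write $\J(f)$ for the ideal sheaf generated by a tuple of sections $f$, and put $|g|=|g^1|+\ldots+|g^\ell|$ and $g^I=(g^1)^{I_1}\cdots(g^\ell)^{I_\ell}$. Varieties are irreducible and defined over $\C$. By GAGA we need not distinguish between holomorphic and algebraic objects on projective varieties.

\begin{theorem}\label{MainThm}
Let $f^1,\ldots,f^m$ be global sections of an ample line bundle $L$ on a smooth projective variety $X$ of dimension $n$. There are constants $\mu$ and $s_0$ with the following property. Let $g^1,\ldots,g^\ell$ be global sections of any ample line bundle $M$ on $X$, let $r\geq1$ and $s\geq n+r$, and let $\phi$ be a global section of $M^{s}\otimes K_X\otimes L^{s_0}$ such that
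\[
\phi\in\J(f)\quad\text{and}\quad|\phi|\leq C|g|^{\mu+r-1}
\]
for some $C>0$. Then
\begin{equation*}
\phi=\sum_{j=1}^m\sum_{|I|=r}\alpha_{I,j}\,g^If^j
\end{equation*}
for some global sections $\alpha_{I,j}$ of $M^{s-r}\otimes K_X\otimes L^{s_0-1}$.
\end{theorem}

\begin{remark}\label{rmk}
The proof allows $K_X$ to be replaced by any fixed line bundle, and also by its tensor product with an arbitrary nef line bundle, with $\mu$ and $s_0$ independent of the nef factor.
\end{remark}

As in \cite{Lundqvist}, the theorem leads to degree bounds for polynomials. The number $c^G_\infty\leq n$ that appears in them is defined in Section~\ref{polysec}.

\begin{theorem}\label{poly}
Let $F_1,\ldots,F_m$ be polynomials on an $n$-dimensional variety $V\subset\C^N$ whose closure $X\subset\PP^N$ is smooth. There are constants $\mu,\kappa_1,\kappa_2$ with the following property. If $G_1,\ldots,G_\ell$ have degree at most $d$, where $d,r\geq1$, and a polynomial $\Phi$ satisfies $\Phi\in(F_1,\ldots,F_m)$ and $|\Phi|\leq C|G|^{\mu+r-1}$ on $V$, then $\Phi=\sum_j\sum_{|I|=r}P_{I,j}G^IF_j$ on $V$, where each term has degree at most
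\begin{equation}\label{max}
\max\left((\mu+r-1)d^{c^G_\infty}\deg X+\deg\Phi,\ (n+r)d+\kappa_1,\ \deg\Phi+\kappa_2\right).
\end{equation}
\end{theorem}

In Section~\ref{sing} we remove the smoothness assumption from both theorems. For singular $V$ this gives the bound of order $d^n$ that was expected in \cite[Section~5]{Lundqvist}, where a bound of order $d^N$ was proved.

The original proof of Theorem~\ref{MainThm} rests on the residue currents of Andersson and Wulcan and their duality theorem, \cite{AW}, on products of such currents defined by iterated limits, and on the local estimates in \cite{Sznajdman}. Our proof, which is complete in Sections~\ref{Koszul} and~\ref{MainSec}, needs none of this. Nor does it assume any form of the uniform Artin-Rees lemma or of the Brian\c con-Skoda theorem. The obstruction to dividing $\phi$ is a hypercohomology class with coefficients in $\holo_X/\J(f)$. We show that for \emph{every} coherent sheaf of coefficients such classes die when the power of $g$ is lowered by a fixed amount. For line bundles on smooth varieties this is seen by blowing up $\J(g)$, and the general case follows by induction on the dimension of the support.

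Several ingredients are borrowed. The complexes are Sznajdman's diamond products. Twisting a Koszul complex on a blow-up to make it exact is a standard device, see \cite[Section~9.6]{Lazar} and \cite{LL}. Ma, McDonald, R.G.\ and Schwede, \cite[Section~2]{MMRS}, used it for a very short proof of the Brian\c con-Skoda theorem, and Proposition~\ref{smooth} is an adaptation of their argument. They go on to prove the uniform Artin-Rees lemma for quasi-excellent rings of finite dimension, by way of Huneke's results. Our induction is Grothendieck's d\'evissage, \cite[Section~3]{EGA}. Noetherian induction is also central in \cite{Huneke}, and related uniform statements about syzygies over local rings are found in \cite{AHS}. The contribution of this paper is Proposition~\ref{key} and the deduction of the theorem from it.

\section{Koszul complexes and the diamond product}\label{Koszul}

Apart from basic sheaf cohomology we use two standard theorems.

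\smallskip\noindent
\emph{Resolution of singularities}, \cite{Hironaka}. Every projective variety $Z$ admits a birational morphism $\pi\colon Y\to Z$ from a smooth projective variety, which can be chosen so that a given non-zero ideal sheaf generates an invertible ideal on $Y$. If $Z$ is smooth, then $\pi_*\holo_Y=\holo_Z$ and $R^q\pi_*\holo_Y=0$ for $q>0$; see also \cite[Theorem~5.10]{KM}.

\smallskip\noindent
\emph{Fujita's vanishing theorem}, \cite[Theorem~1.4.35]{Lazar}. If $\F$ is a coherent sheaf and $L$ an ample line bundle on a projective variety $X$, there is an $s_0$ such that $H^q(X,\F\otimes L^{s_0}\otimes P)=0$ for all $q>0$ and all nef line bundles $P$. (For smooth $X$ this is Kodaira's theorem applied to the first $\dim X$ terms of a resolution of $\F\otimes K_X^{-1}$ by sums of powers of $L$.)

\smallskip
Let $Z$ be a projective variety of dimension at most $n$. For a bounded complex $C=(\ldots\to C_1\to C_0\to0)$ of coherent sheaves we write $\HH_i(Z,C)$ for the hypercohomology group $\HH^{-i}(Z,C)$. We compute it with alternating \v Cech cochains on a cover of $Z$ by $n+1$ affine open sets. A cochain of degree $i$ is then a tuple
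\begin{equation}\label{cochain}
(\xi_i,\ldots,\xi_{i+n}),\qquad \xi_p\in\check C^{p-i}(C_p),
\end{equation}
and its coboundary has degree $i-1$. A global section $\phi$ of $C_0$ defines a class $[\phi]\in\HH_0(Z,C)$.

Let $g=(g^1,\ldots,g^\ell)$ be sections of a line bundle $M$ on $Z$, and put $E=(M^{-1})^{\oplus\ell}$. We view the Koszul complex of $g$ as a morphism of complexes
\[
\epsilon\colon\Lambda=(\ldots\to\Lambda^3E\to\Lambda^2E\to E)\longrightarrow\holo_Z,
\]
where $E$ and $\holo_Z$ are placed in degree $0$ and all maps are contraction with $g$. For $k\geq1$ let $B^k$ be the mapping cone of $\epsilon^{\otimes k}\colon\Lambda^{\otimes k}\to\holo_Z$, so that
\[
B^k_0=\holo_Z,\qquad B^k_p=(\Lambda^{\otimes k})_{p-1}\quad\text{for }p\geq1.
\]
This is the diamond product of $k$ Koszul complexes, \cite{Sznajdman}. It commutes with pullback and has the following properties.
\begin{enumerate}
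\item[(B1)] For $p\geq1$, $B^k_p$ is a direct sum of copies of $M^{-(k+p-1)}$. The entries of $B^k_1\to B^k_0$ are the monomials of degree $k$ in $g$. The entries of the other differentials are linear forms in $g$.
\item[(B2)] $B^k$ is exact where $g\neq0$. Indeed, the Koszul complex is locally split exact there, so $\epsilon$, and hence $\epsilon^{\otimes k}$, is locally a homotopy equivalence.
\item[(B3)] The morphisms $1\otimes\epsilon^{\otimes c}\colon\Lambda^{\otimes(k+c)}\to\Lambda^{\otimes k}$ induce \emph{transition maps} $B^{k+c}\to B^k$, compatible with composition. They are the identity in degree $0$, and in positive degrees their entries are forms of degree $c$ in $g$.
\end{enumerate}

\begin{proposition}\label{smooth}
Assume that $Z$ is smooth. Let $T$ be a line bundle on $Z$ and let $k\geq1$.
\begin{enumerate}
\item[(a)] If $\phi$ is a global section of $T$ and $|\phi|\leq C|g|^{k+n}$, then $[\phi]=0$ in $\HH_0(Z,B^k\otimes T)$.
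\item[(b)] For $i\geq1$ the transition map $\HH_i(Z,B^{k+n+1}\otimes T)\to\HH_i(Z,B^k\otimes T)$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
If $g$ vanishes identically, then (a) is trivial and (b) follows from \eqref{cochain} and (B3). Otherwise choose a resolution $\pi\colon Y\to Z$ on which $\J(g)$ becomes invertible. Since $R\pi_*\holo_Y=\holo_Z$, the projection formula shows that pullback to $Y$ is an isomorphism on the groups in question. We may therefore assume that $\J(g)=\holo_Z(-D)$ for an effective divisor $D$.

Put $i=0$ in case (a), and in both cases put $e=i+n+1$. Consider the following sheaves of rational sections of $B^k\otimes T$:
\[
\widetilde B_0=T(-(e+k-1)D),\qquad \widetilde B_p=B^k_p\otimes T(-(e-p)D)\quad\text{for }p\geq1.
\]
By (B1) they form a complex. Locally $g=tg'$, where $t$ is an equation of $D$ and the tuple $g'$ has no common zeros. Dividing each term by the indicated power of $t$ identifies $\widetilde B$ with the complex $B^k$ of $g'$. Hence $\widetilde B$ is exact by (B2), and its hypercohomology vanishes.

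The class to be killed is represented by a cocycle $\xi$ of degree $i$ with values in $\widetilde B$. In case (a), the function $\phi/t^{k+n}$ is locally bounded and thus holomorphic, so $\xi=\phi$ is a section of $\widetilde B_0$. In case (b), let $\xi$ be the image of a cocycle under the transition map. Its components $\xi_p$ have $p\geq i\geq1$, so by (B3) they are divisible by $t^{n+1}$, and $n+1\geq e-p$.

Consequently $\xi$ is the coboundary of a cochain of degree $i+1$ with values in $\widetilde B$. By \eqref{cochain} this cochain only involves the sheaves $\widetilde B_p$ with $1\leq p\leq e$, and these are contained in $B^k_p\otimes T$. So $\xi$ is a coboundary in $B^k\otimes T$.
\end{proof}

\section{The proof of Theorem~\ref{MainThm}}\label{MainSec}

We first extend Proposition~\ref{smooth}(b) to arbitrary coefficients. Let $X$ be a projective variety of dimension $n$. Given $M$, $g$ and a line bundle $T$ on $X$, put
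\[
h^k_i(\F)=\HH_i(X,B^k\otimes T\otimes\F)
\]
for coherent sheaves $\F$. Since $B^k\otimes T$ consists of vector bundles, a short exact sequence $0\to\F'\to\F\to\F''\to0$ gives exact sequences
\begin{equation}\label{long}
h^k_{i+1}(\F'')\longrightarrow h^k_i(\F')\longrightarrow h^k_i(\F)\longrightarrow h^k_i(\F'')
\end{equation}
that commute with the transition maps.

\begin{proposition}\label{key}
For every coherent sheaf $\F$ on $X$ there is a constant $c$ such that the transition map $h^{k+c}_i(\F)\to h^k_i(\F)$ is zero for all $M$, $g$, $T$ and all $i,k\geq1$.
\end{proposition}

\begin{proof}
Call $\F$ \emph{good} if such a constant exists. Consider three consecutive terms of \eqref{long}. If the left one is killed by $a$ transitions and the right one by $b$ transitions, then the middle one is killed by $a+b$ transitions: after $b$ steps an element comes from the left term, and $a$ more steps kill it. It follows that
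\begin{equation}\label{twothree}
\text{if $\F''$ is good, then $\F'$ is good if and only if $\F$ is good.}
\end{equation}

We use induction on the dimension of the support, starting from the zero sheaf. The sheaf $\F$ has a finite filtration with quotients of the form $\holo_Z\otimes\holo(j)$, where the $Z$ are subvarieties of its support, \cite[I.7.4]{Hartshorne}. By \eqref{twothree}, and since $T$ is arbitrary, it suffices to show that each $\holo_Z$ is good.

Let $\pi\colon Y\to Z$ be a resolution. Let $A$ be a power of an ample line bundle on $Y$, so high that $A$ has a non-zero section and $R^q\pi_*A=0$ for $q>0$, \cite[III.8.8]{Hartshorne}. By the projection formula,
\begin{equation}\label{push}
h^k_i(\pi_*A)=\HH_i\big(Y,\pi^*(B^k\otimes T)\otimes A\big),
\end{equation}
so $\pi_*A$ is good by Proposition~\ref{smooth}(b). The section of $A$ gives an exact sequence
\[
0\longrightarrow\holo_Z\longrightarrow\pi_*A\longrightarrow\mathcal Q\longrightarrow0.
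\]
Since $\pi$ is birational, $\mathcal Q$ is supported on a proper closed subset of $Z$ and is good by induction. Hence $\holo_Z$ is good by \eqref{twothree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Write $\J=\J(f)$, and let $\mathcal S$ be the kernel of the surjection $f\colon(L^{-1})^{\oplus m}\to\J$. By Fujita's theorem we can choose $s_0$ so that
\begin{equation}\label{vanish}
H^q(X,\J\otimes K_X\otimes L^{s_0}\otimes P)=H^q(X,\mathcal S\otimes K_X\otimes L^{s_0}\otimes P)=0
\end{equation}
for all $q>0$ and all nef $P$. Let $c$ be the constant of Proposition~\ref{key} for $\holo_X/\J$, and put
\[
\mu=c+n+1.
\]
Both $s_0$ and $\mu$ depend only on $X$, $L$ and $f$.

Now let $M,g,r,s,\phi$ be as in the theorem, and take $T=M^s\otimes K_X\otimes L^{s_0}$. Since $\phi\in\J$, it defines classes $[\phi]\in h^k_0(\J)$, which correspond under the transition maps. Consider the commutative diagram with exact top row
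\[
\begin{array}{ccccc}
h_1^{r+c}(\holo_X/\J)&\longrightarrow&h_0^{r+c}(\J)&\longrightarrow&h_0^{r+c}(\holo_X)\\[3pt]
\big\downarrow&&\big\downarrow\\[3pt]
h_1^{r}(\holo_X/\J)&\longrightarrow&h_0^{r}(\J).
\end{array}
\]
As $|\phi|\leq C|g|^{r+c+n}$, Proposition~\ref{smooth}(a) shows that $[\phi]$ maps to zero in the top right group. It therefore comes from the top left group. The left vertical map is zero by the choice of $c$, and so
\[
[\phi]=0\quad\text{in }h_0^r(\J).
\]

Thus $\phi$ is the coboundary of a cochain $(\eta_1,\ldots,\eta_{n+1})$, where $\eta_p$ is a \v Cech $(p-1)$-cochain with values in $B^r_p\otimes T\otimes\J$. By (B1) this sheaf is a direct sum of copies of
\[
\J\otimes K_X\otimes L^{s_0}\otimes M^{s-r-p+1}.
\]
Here $s-r-p+1\geq s-r-n\geq0$, so it has no higher cohomology by \eqref{vanish}. The last non-zero component $\eta_p$ is a \v Cech cocycle, and if $p\geq2$ we can therefore remove it by subtracting a coboundary from $\eta$. After repeating this we are left with a global section $\eta_1$ that maps to $\phi$. That is,
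\[
\phi=\sum_{|I|=r}g^I\phi_I,\qquad\phi_I\in H^0(X,\J\otimes K_X\otimes L^{s_0}\otimes M^{s-r}).
\]
Finally, the vanishing of $H^1$ for $\mathcal S$ in \eqref{vanish} gives $\phi_I=\sum_j\alpha_{I,j}f^j$ with global sections $\alpha_{I,j}$ of $M^{s-r}\otimes K_X\otimes L^{s_0-1}$.
\end{proof}

The bundle $K_X$ matters only through \eqref{vanish}, which justifies Remark~\ref{rmk}. We have not tried to optimize $\mu$. For $\J(f)=\holo_X$ the proof gives $n+1$, whereas $\min(n,\ell)$ is known to suffice in that case, \cite{EL,Lundqvist}.

\section{The proof of Theorem~\ref{poly}}\label{polysec}

The passage to polynomials follows \cite[Section~4]{Lundqvist}. We include it to show that it does not use the smoothness of $X$.

We may assume that some $G_j$ is non-zero on $V$. Let $g^j$ be the $d$-homogenization of $G_j$, let $\nu\colon X^+\to X$ be the normalized blow-up of $\J(g)$, and write $\J(g)\holo_{X^+}=\holo(-W)$ with $W=\sum r_jW_j$. The number $c^G_\infty$ is the largest codimension in $X$ of those $\nu(W_j)$ that lie in the hyperplane at infinity, $z_0=0$. If there are none, we put $c^G_\infty=-\infty$ and $d^{c^G_\infty}=0$.

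We recall an estimate from \cite[Proposition~3.1]{EL}. If $H$ is the class of $\nu^*\holo(d)$, then $H$ and $H-W$ are nef and $H-W$ is $\nu$-ample. Hence
\[
d^n\deg X\geq H^n-(H-W)^n=\sum_{e=0}^{n-1}W\cdot H^e\cdot(H-W)^{n-1-e}\geq r_j\,d^{\dim\nu(W_j)},
\]
where the last step keeps only the contribution of $W_j$ with $e=\dim\nu(W_j)$. In particular $r_j\leq d^{c^G_\infty}\deg X$ whenever $\nu(W_j)$ lies at infinity.

\begin{proof}[Proof of Theorem~\ref{poly}]
Homogenize the $F_j$ to sections $f^j$ of $L=\holo(d')$ for some $d'\geq1$, and put $M=\holo(d)$. Take $\mu$ and $s_0$ from Theorem~\ref{MainThm}, with an arbitrary nef bundle in place of $K_X$ as in Remark~\ref{rmk}. After increasing $s_0$ we may assume that all sections of $\holo_X(t)$ extend to $\PP^N$ when $t\geq(s_0-1)d'$. Put $\kappa_1=s_0d'$, and choose $\kappa_2$ so that $z_0^{\kappa_2}$ annihilates the largest subsheaf of $\holo_X/\J(f)$ supported at infinity.

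Let $\rho$ be the number \eqref{max} and let $\phi$ be the $\rho$-homogenization of $\Phi$. It is divisible by $z_0^{\rho-\deg\Phi}$, so the third entry of \eqref{max} gives $\phi\in\J(f)$. Moreover, $\nu^*\phi$ vanishes to order at least $(\mu+r-1)r_j$ along each $W_j$. This follows from the first entry if $\nu(W_j)$ lies at infinity, and from the hypothesis on $|\Phi|$ otherwise. Since $X^+$ is normal and compact, $|\phi|\leq C'|g|^{\mu+r-1}$ on $X$. By the second entry, $\holo(\rho)$ is the product of $M^{n+r}\otimes L^{s_0}$ and a nef bundle. Theorem~\ref{MainThm} now yields sections $\alpha_{I,j}$ of $\holo_X(\rho-rd-d')$. They extend to $\PP^N$, and setting $z_0=1$ gives the $P_{I,j}$.
\end{proof}

\section{The non-smooth case}\label{sing}

\begin{theorem}
Theorem~\ref{MainThm} holds on any projective variety $X$, with $K_X$ replaced as in Remark~\ref{rmk}. Theorem~\ref{poly} holds without the assumption that $X$ is smooth.
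\end{theorem}

\begin{proof}
Smoothness of $X$ was used only to apply Proposition~\ref{smooth}(a) to $\phi$. In general, choose $\pi\colon Y\to X$ and $A$ as in the proof of Proposition~\ref{key}, with $Z=X$. A non-zero section $a$ of $A$ gives inclusions $\J\subset\holo_X\subset\pi_*A$. Let $c$ be the constant of Proposition~\ref{key} for $(\pi_*A)/\J$, and put $\mu=c+n+1$.

Under \eqref{push}, the image of $[\phi]$ in $h_0^{r+c}(\pi_*A)$ is the class of $a\,\pi^*\phi$. It vanishes by Proposition~\ref{smooth}(a) on $Y$. The proof of Theorem~\ref{MainThm} therefore goes through with $\pi_*A$ in place of $\holo_X$ in the diagram, and Section~\ref{polysec} applies unchanged.
\end{proof}

\end{document}
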